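\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Sharp threshold for steady-state stabilization by random delays
in maps with self-feedback loops and in networks of coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when independent random delays stabilize the fixed point
of coupled chaotic maps. The network has $N$ maps, $d$ inputs per map
and $K=Nd$ links, and the delays are spread over a range $L$. For
well-mixing regular networks of large degree we prove a sharp
threshold at $\ln L\simeq K\Psi$, where $\Psi$ is an explicit function
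of the multiplier and the coupling strength. Below the threshold, a
scalar mean-field equation and one inequality are necessary and
sufficient for stability. Above it the fixed point is unstable,
whatever the mean field predicts. For the globally coupled array the
threshold is $\ln L=N^2\Psi-\frac12N\ln N+O(N)$, while for a map with
$N$ self-feedback loops it is $\ln L=N\Psi+O(\sqrt N)$. This proves
the agreement between the two stability regions seen in simulations,
finds where it ends, and shows that the array corresponds to a map
with $N^2$ loops.
\end{abstract}

\maketitle

\section{Introduction}

Ensembles of nonlinear units, such as neurons or lasers, can reach
collective states that no isolated unit displays. The simplest is a
common steady state, and its stability often depends on the time that
signals take to travel between the units. A recurring finding is that
unequal delays favor it. They enlarge the region of oscillator death
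\cite{atay}, and several feedback loops with different delays can
control an unstable equilibrium \cite{ahlborn}.

Masoller and Mart\'{\i} \cite{prl} observed this effect in the array
\begin{equation}\label{array}
x_i(t+1)=(1-\epsilon)f[x_i(t)]+\frac{\epsilon}{N}\sum_{j=1}^N
f[x_j(t-\tau_{ij})],
\end{equation}
with $f(x)=ax(1-x)$ and random integer delays. Mart\'{\i}, Ponce and
Masoller \cite{mpm} compared the array with one map that has $N$
self-feedback loops,
\begin{equation}\label{single}
x(t+1)=(1-\epsilon)f[x(t)]+\frac{\epsilon}{N}\sum_{j=1}^N
f[x(t-\tau_j)].
\end{equation}
For Eq.~(\ref{single}) they derived sufficient conditions for stability
and for instability. Their main finding was numerical: for large $N$
the two systems have nearly the same stability region, and Gaussian
delays enter mainly through the ratio of width to mean.

The case of one common delay was later solved for general networks
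\cite{karabacak}. For random delays, Gong et al.\ \cite{gong} related
stability to a reduced equation whose coefficients are the
probabilities of the delays, obtaining a necessary condition. Further
simulations indicated that the number of links matters more than the
topology \cite{ponce}. Mean-field descriptions of heterogeneous delays
have also been used for neural networks and phase oscillators
\cite{omi,lee}. They take the limit of a large system at a fixed delay
distribution.

The opposite limit is classical. By the Hale--Silkowski criterion
\cite{hale}, a linear difference equation is stable for all delays only
if it tolerates the worst assignment of phases to its delayed terms.
Equations~(\ref{array}) and (\ref{single}) fail this test whenever the
uncoupled fixed point is unstable. The closest result we know of
between the two limits concerns cyclic lifts of graphs, whose spectra
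involve similar matrices of phases. Agarwal et al.\ \cite{agarwal}
showed, for a range of degrees $d$, that random lifts of order $L$
preserve expansion when $\ln L=O(N/d^2)$. They also showed that no such
lift is a near-optimal expander once $\ln L$ exceeds a multiple of
$Nd$.

Our aim is to locate the transition exactly for the dynamical problem.
We obtain a necessary and sufficient stability criterion for the array,
and the delay scale at which that criterion ceases to hold. The same
theorem covers the single map and all regular networks that mix well.

Section II states and proves the theorem. Section III applies it to the
array and to the single map. Section IV interprets the threshold and
Sec.~V summarizes. Three estimates are proved in the Appendix.

\section{Stability Analysis}

Consider $N$ maps, each with $d$ incoming and $d$ outgoing links, so
that there are $K=Nd$ links in all. Loops and parallel links are
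allowed. Link $\ell$ runs from $j(\ell)$ to $i(\ell)$ and has delay
$\tau_\ell\ge0$:
\begin{equation}\label{network}
x_i(t+1)=(1-\epsilon)f[x_i(t)]+\frac{\epsilon}{d}
\sum_{\ell:\,i(\ell)=i}f[x_{j(\ell)}(t-\tau_\ell)],
\qquad 0<\epsilon\le1 .
\end{equation}
The array has $d=N$ and one link for each ordered pair. The single map
has one node and $d$ loops.

Let $f$ be continuously differentiable, with $f(x_0)=x_0$ and
$f'(x_0)=-m<-1$. For the logistic map, $m=a-2$ and $3<a\le4$. Put
\[
b=m(1-\epsilon),\qquad g=m\epsilon,\qquad T_\ell=\tau_\ell+1 .
\]
A perturbation proportional to $z^{-t}$ solves the linearized equation
when $z$ is a zero of
\begin{equation}\label{char}
D(z)=\det[(1+bz)\id+gV(z)],\qquad
V_{ij}(z)=\frac1d\sum_{\ell:\,j\to i}z^{T_\ell}.
\end{equation}
We call the fixed point \emph{stable} if $D$ has no zero in $|z|\le1$,
and \emph{unstable} if it has one in $|z|<1$. For the nonlinear system
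these imply local exponential stability and Lyapunov instability,
respectively.

We first dispose of weak coupling.

\begin{proposition}\label{weak}
If $b>1$, there are no parallel links, and
$\sqrt d>(g/b)(1+m)^{2/(b-1)}$, then the fixed point is unstable for
every choice of delays.
\end{proposition}

\emph{Proof.} Otherwise $u=N\ln(1+m)-\ln|D|$ is harmonic and
nonnegative in the unit disc, with $u(0)=N\ln(1+m)$. Harnack's
inequality gives $u(-1/b)\le u(0)(b+1)/(b-1)$, that is,
$|D(-1/b)|\ge(1+m)^{-2N/(b-1)}$. But $D(-1/b)=g^N\det V(-1/b)$, and
each row of $V(-1/b)$ has Euclidean length at most $1/(b\sqrt d)$.
Hadamard's inequality gives a contradiction. $\square$

From now on $b<1$. Since $b+g=m>1$, the ratio
\begin{equation}\label{r}
r=\frac{1-b}{g}=1-\frac{m-1}{m\epsilon}
\end{equation}
lies in $(0,1)$. With $I_q$ the modified Bessel functions, define
\begin{equation}\label{Psi}
\Lambda(\theta)=\ln I_0(\theta),\qquad
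\Psi(r)=\max_{\theta\ge0}\,[\theta r-\Lambda(\theta)]
=r^2+\tfrac14r^4+\cdots .
\end{equation}
The maximum is attained where $\Lambda'(\theta)=I_1(\theta)/I_0(\theta)=r$.
The function $\Psi$ increases from $0$ to $\infty$ on $[0,1)$.

The $T_\ell$ are independent copies of a positive integer variable $T$
with probabilities $p(n)$. We say that the delays have \emph{scale}
$L\ge1$ if, for a fixed constant $A\ge1$,
\begin{equation}\label{H}
\E T^2\le AL^2,\qquad \sum_{n\in\mathbb Z}|p(n+2)-p(n)|\le A/L .
\end{equation}
Any fixed distribution with finite variance qualifies, with $L=1$. The
step of two admits the all-odd and all-even delays of Ref.~\cite{mpm}.
The mean-field characteristic function is
\begin{equation}\label{D0}
D_0(z)=1+bz+gP(z),\qquad P(z)=\E z^T .
\end{equation}

The topology enters through one number. Let $W=V(1)$, let
$v_0=(1,\dots,1)^{\mathsf T}/\sqrt N$, and put $\Pi=v_0v_0^*$ and
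$\sigma=\|W-\Pi\|\le1$, where $\|\cdot\|$ is the operator norm. Both
the array and the single map have $\sigma=0$. Our small parameter is
\begin{equation}\label{eta}
\eta=\begin{cases}K^{-1/2}&\text{if }\sigma=0,\\
d^{-1/2}+\sigma^{1/3}&\text{if }\sigma>0.\end{cases}
\end{equation}
If $\sigma=0$ then $N$ divides $d$, so $N\le\sqrt K\le d$. In both
cases, therefore, $1/d$, $K^{-1/2}$ and $\sigma^{1/3}$ are at most
$\eta$, and $N$ and $\ln K$ are at most $K\eta$.

\begin{theorem}\label{main}
Fix $m>1$ and $\epsilon\in(0,1]$ with $b<1$, and fix $A\ge1$,
$\delta>0$ and $\gamma\in(0,1)$. There are constants $C_*$ and
$\eta_0>0$, depending only on these, with the following property. Take
any network with $\eta\le\eta_0$ and any delays obeying
Eq.~(\ref{H}), and define
\begin{equation}\label{Lc}
\ln L_c=K\Psi(r)-\tfrac12N\ln d .
\end{equation}

(i) Suppose $\ln L\le\ln L_c-C_*K\eta$ and $|D_0|\ge\delta$ on $|z|=1$.
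With probability at least $1-\gamma$, $D$ has no zero on $|z|=1$ and
has as many zeros in $|z|<1$ as $D_0$. In particular, the fixed point
is then stable if and only if $D_0$ has no zero in the unit disc.

(ii) Suppose $\ln L\ge\ln L_c+C_*K\eta$. With probability at least
$1-\gamma$, the fixed point is unstable.
\end{theorem}

Below, $C$, $c_0>0$ and the constants in $O(\cdot)$ depend only on
$m,\epsilon,A,\delta$, while $C_\gamma$ may also depend on $\gamma$.
Their values may change from line to line, and $\eta$ is always taken
small enough.

Put $Q=K^3$. A frequency $\omega$ is \emph{nonresonant} if
$|\sin q\omega|>Q/L$ for $1\le q\le Q$. A pair $(\omega,\omega')$ is
nonresonant if $|\sin(q\omega+q'\omega')|>Q/L$ for all integers
$(q,q')\ne(0,0)$ with $|q|,|q'|\le Q$. For $q\ne0$ and any $\beta$, the
set
\begin{equation}\label{arcs}
\{\omega \bmod 2\pi:\ |\sin(q\omega+\beta)|\le Q/L\}
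\end{equation}
consists of at most $2|q|$ arcs, of total length at most $2\pi Q/L$.

The first estimate says that the phase $\omega T$ is nearly uniform at
nonresonant frequencies. For a $2\pi$-periodic function with Fourier
coefficients $F_q$, write $\|F\|_*=\sum_q(1+q^2)|F_q|$. Let
$\psi(s)=\E e^{-sT/L}$.

\begin{lemma}\label{phase}
If $\omega$ is nonresonant, $\re s\ge0$ and $|s|\le1$, then
\[
\big|\E[F(\omega T)e^{-sT/L}]-F_0\psi(s)\big|\le2A\|F\|_*/Q .
\]
If $(\omega,\omega')$ is nonresonant, then
\[
\big|\E[F(\omega T)\tilde F(\omega'T)]-F_0\tilde F_0\big|
\le2A\|F\|_*\|\tilde F\|_*/Q .
\]
\end{lemma}

The second controls typical fluctuations.

\begin{lemma}\label{conc}
Let $\zeta_\ell$ be independent complex variables with
$|\zeta_\ell|\le1$. Put $B_{ij}=d^{-1}\sum_{\ell:j\to i}\zeta_\ell$ and
$\Delta=B-\E B$. Then, for $t>0$,
\[
\Prob(\|\Delta\|>16\sigma^{1/3}+t)\le9^{4N}e^{-Kt^2/16}.
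\]
Moreover, $\E\|\Delta\|^2\le C(d^{-1}+\sigma^{2/3})$ and
$\E|v_0^*\Delta v_0|^2\le1/K$.
\end{lemma}

The third controls rare ones. Let $\nu(B)=\max_{\|v\|=1}|v^*Bv|$ be the
numerical radius. It is a norm, it is at most $\|B\|$, and it bounds
the modulus of every eigenvalue.

\begin{lemma}\label{tail}
If $\omega$ is nonresonant, then
\[
\Prob\big(\nu[V(e^{\ii\omega})]\ge r-2/K\big)\le L_c^{-1}e^{CK\eta}.
\]
\end{lemma}

\medskip
\noindent\textbf{Proof of Theorem \ref{main}(i).}
Except with probability $A/K$, all $T_\ell\le LK$. In that case
$V(e^{\ii\omega})$ and $P(e^{\ii\omega})$ are Lipschitz in $\omega$ with
constant $LK$. Take a grid of $\lceil2\pi LK^2\rceil$ equally spaced
frequencies. Moving to the nearest grid point changes $V$ and $P$ by at
most $1/K$. By Eq.~(\ref{arcs}), at most $CQ^2K^2=CK^8$ grid points are
resonant.

Put $\delta_1=\min(\delta,1-b)/g$, and note that $\E V=PW$. By
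Lemma~\ref{conc},
\[
\|V-PW\|\le16\sigma^{1/3}+\delta_1/4
\quad\text{at all resonant grid points},
\]
except with probability $CK^89^{4N}e^{-K\delta_1^2/256}$. This tends to
zero with $\eta$, because $N\le K\eta$. By Lemma~\ref{tail},
\[
\nu(V)<r-2/K\quad\text{at all nonresonant grid points},
\]
except with probability $CK^2(L/L_c)e^{CK\eta}$. For large $C_*$ this
is at most $e^{-K\eta}\le e^{-\sqrt K}$.

Assume that none of these exceptions occurs. For $0\le t\le1$ let
\[
M_t(z)=(1+bz)\id+g[(1-t)P(z)\Pi+tV(z)].
\]
We claim that $M_t(z)$ is invertible for $z=e^{\ii\omega}$.

If the grid point nearest to $\omega$ is resonant, then
$\|V-P\Pi\|<\delta_1$. The matrix $M_0$ is normal, with eigenvalues
among $D_0(z)$ and $1+bz$, so $\|M_0^{-1}\|\le1/(g\delta_1)$. Hence
$M_t=M_0+tg(V-P\Pi)$ is invertible.

If that grid point is nonresonant, then $\nu(V)<r$, and
Lemma~\ref{phase} gives $|P|\le4A/Q+1/K<r$. Every eigenvalue of
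$(1-t)P\Pi+tV$ then has modulus less than $r\le|1+bz|/g$. This proves
the claim.

By the argument principle, $\det M_1=D$ and
$\det M_0=(1+bz)^{N-1}D_0$ have equally many zeros in the disc. The
factor $1+bz$ has none. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}(ii).}
We build many tilted delay distributions under which the network is
unstable, and show that their average is close to the true
distribution. This is the second-moment method with conditioning, as
used for spiked random matrices \cite{perry}. Since
$(\ln d)/d\to0$ as $\eta\to0$, we have $\ln L\ge K\Psi(r)/2$. In
particular $L$ exceeds any fixed power of $K$.

\emph{Step 1: the tilted distributions.} Equation~(\ref{H}) implies
$p(n)\le A/L$, so $T>L/(2A)$ with probability at least $1/2$. Thus
$\kappa=\E T/L$ lies in $[1/(4A),\sqrt A]$. For a constant $\Gamma$ to
be chosen, put
\[
s_0=\Gamma\eta,\qquad r_1=r(1+\kappa s_0),\qquad\Lambda'(\theta_1)=r_1 .
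\]
For small $\eta$ we have $s_0\le1/2$ and $r_1\le(1+r)/2$. The constants
in Steps 1 and 2 use only these two bounds and do not depend on
$\Gamma$.

Let $\omega$ be nonresonant with $|\omega-\pi|\le1/K$, and let
$\phi\in[0,1]^N$. Define
\[
\xi_\ell=-e^{\ii[\omega T_\ell+\phi_{j(\ell)}-\phi_{i(\ell)}]},\qquad
Y_{\omega,\phi}=\prod_\ell
\frac{e^{\theta_1\re\xi_\ell}}{\E e^{\theta_1\re\xi_\ell}} .
\]
Let $\Prob'$ be the distribution with density $Y_{\omega,\phi}$, and
$\E'$ its expectation. The delays remain independent under $\Prob'$.
For $\re s\ge0$ and $|s|\le1$, Lemma~\ref{phase} gives
\begin{equation}\label{tilt}
\E e^{\theta_1\re\xi_\ell}=I_0(\theta_1)+O(1/Q),\qquad
\E'[\xi_\ell e^{-sT_\ell/L}]=r_1\psi(s)+O(1/Q).
\end{equation}

Put $z(s)=e^{\ii\omega-s/L}$ and
$\Phi=\operatorname{diag}(e^{\ii\phi_i})$. The matrix
$B(s)=-\Phi^*V(z(s))\Phi$ has the form of Lemma~\ref{conc}, with
$\zeta_\ell=\xi_\ell e^{-sT_\ell/L}$. Define $R(s)$ by
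\begin{equation}\label{R}
g^{-1}[1+bz(s)]\id-B(s)=r\id-r_1\psi(s)\Pi-R(s).
\end{equation}
Since $|1+z(s)|\le2/K$, Eq.~(\ref{tilt}) gives, in operator norm,
\[
R(s)=B(s)-\E'B(s)+r_1\psi(s)(W-\Pi)+O(1/K).
\]
Let $\eta_1=d^{-1/2}+\sigma^{1/3}$, so that $\eta_1^2\le\eta$. By
Lemma~\ref{conc} and the identity $v_0^*(W-\Pi)v_0=0$,
\begin{equation}\label{moments}
\E'\|R(s)\|^2\le C\eta_1^2,\qquad \E'|v_0^*R(s)v_0|^2\le C\eta^2
\qquad\text{for }|s-s_0|\le s_0 .
\end{equation}

Both $\|R(s)\|^2$ and $|v_0^*R(s)v_0|^2$ are subharmonic in $s$. Their
maxima on the disc $\mathcal D=\{|s-s_0|\le s_0/2\}$ are therefore at
most four times their area averages over $|s-s_0|\le s_0$. By Markov's
inequality, for a suitable $C_\gamma$ the event
\begin{equation}\label{event}
\mathcal A_{\omega,\phi}:\quad\|R(s)\|\le C_\gamma\eta_1,\quad
|v_0^*R(s)v_0|\le C_\gamma\eta\quad
\text{for all }s\in\mathcal D\cup\{0\}
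\end{equation}
has $\Prob'(\mathcal A_{\omega,\phi})\ge1-\gamma$.

\emph{Step 2: this event forces instability.} On it, $r\id-R(s)$ is
invertible for $s\in\mathcal D$, and Eq.~(\ref{R}) gives
\[
D(z(s))=g^N\det[r\id-R(s)]\,\chi(s),\qquad
\chi(s)=1-r_1\psi(s)\,v_0^*[r\id-R(s)]^{-1}v_0 .
\]
The Neumann series shows that $r\,v_0^*(r\id-R)^{-1}v_0$ differs from
$1$ by at most $C(|v_0^*Rv_0|+\|R\|^2)\le C_\gamma\eta$. Also
$|\psi(s)-1+\kappa s|\le A|s|^2/2$. Hence
\[
|\chi(s)-\kappa(s-s_0)|\le C\Gamma^2\eta^2+C_\gamma\eta
\qquad\text{on }\mathcal D .
\]
On the boundary of $\mathcal D$ we have
$|\kappa(s-s_0)|\ge\Gamma\eta/(8A)$. Choose $\Gamma$ large in terms of
$\gamma$, and then $\eta$ small. By Rouch\'e's theorem, $\chi$ has a
zero in $\mathcal D$. There $\re s>0$, so $|z(s)|<1$ and the fixed
point is unstable.

The event also bounds the density. On it,
$\sum_\ell\re\xi_\ell=K\re v_0^*B(0)v_0\le Kr_1+C_\gamma K\eta$. With
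Eq.~(\ref{tilt}) this gives
\begin{equation}\label{Ymax}
Y_{\omega,\phi}\le e^{K\Psi(r_1)+C_\gamma K\eta}
\le e^{K\Psi(r)+C_\gamma K\eta}
\qquad\text{on }\mathcal A_{\omega,\phi}.
\end{equation}

\emph{Step 3: counting the tilts.} Let $\Omega$ be a maximal set of
nonresonant frequencies in $[\pi-1/K,\pi+1/K]$ whose distinct pairs are
all nonresonant. By maximality, this interval is covered by at most
$3Q^2(|\Omega|+1)$ sets of the form (\ref{arcs}). Hence
$(|\Omega|+1)\,6\pi Q^3/L\ge2/K$, and
\begin{equation}\label{Omega}
|\Omega|\ge L/K^{11}.
\end{equation}

Next we find a set $\mathcal G\subset[0,1]^N$ such that, for each
$\omega$, the events $\mathcal A_{\omega,\phi}$ with
$\phi\in\mathcal G$ are disjoint, and
\begin{equation}\label{G}
\ln|\mathcal G|\ge\tfrac12N\ln d-C_\gamma K\eta .
\end{equation}
If $\sigma>0$ or $N=1$, then $N\ln d\le2K\eta$ and a single point
suffices.

Let $\sigma=0$ and $N\ge2$. On $\mathcal A_{\omega,\phi}$ we have
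$\|V(e^{\ii\omega})+r_1\Phi\Pi\Phi^*\|\le C_\gamma d^{-1/2}$. For two
phase vectors put $y=\phi-\phi'$, and let $y_\perp$ be the component of
$y$ orthogonal to $v_0$. Since $1-\cos x\ge x^2/5$ for $|x|\le2$,
\[
\|\Phi\Pi\Phi^*-\Phi'\Pi\Phi'^*\|^2
=\frac1{N^2}\sum_{i,j}[1-\cos(y_i-y_j)]\ge\frac{2\|y_\perp\|^2}{5N}.
\]
The two events are therefore disjoint when
$\|y_\perp\|>C_\gamma\sqrt{N/d}$. Take $\mathcal G$ maximal with this
separation. Balls of that radius around the projected points cover the
projection of the unit cube onto $v_0^\perp$, which has
$(N-1)$-dimensional volume $\sqrt N\ge1$. Each ball has volume at most
$(C_\gamma/\sqrt d)^{N-1}$, and Eq.~(\ref{G}) follows.

\emph{Step 4: the second moment.} Let
\[
Z=\frac1{|\Omega||\mathcal G|}\sum_{\omega\in\Omega}
\sum_{\phi\in\mathcal G}Y_{\omega,\phi}\,1_{\mathcal A_{\omega,\phi}} .
\]
Then $\E Z\ge1-\gamma$, and $Z>0$ implies instability. Expand $\E Z^2$.
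For $\omega\ne\omega'$, Lemma~\ref{phase} gives
\[
\E Y_{\omega,\phi}Y_{\omega',\phi'}=[1+O(1/Q)]^K=1+O(K^{-2}).
\]
For $\omega=\omega'$, only the terms with $\phi=\phi'$ survive. By
Eq.~(\ref{Ymax}) and $\E Y_{\omega,\phi}=1$, they contribute at most
$e^{K\Psi(r)+C_\gamma K\eta}/(|\Omega||\mathcal G|)$. Equations
(\ref{Omega}) and (\ref{G}) now give
\[
\E Z^2\le1+O(K^{-2})+(L_c/L)e^{C_\gamma K\eta}\le1+\gamma
\]
for large $C_*$. Finally,
$\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge1-3\gamma$. Replacing $\gamma$ by
$\gamma/3$ completes the proof. $\square$

\section{Analytical Results for the Array and the Single Map}

We begin with the setting of Ref.~\cite{mpm}, a fixed delay
distribution and growing $N$. Proposition~\ref{weak} and
Theorem~\ref{main}(i) with $L=1$ give the following criterion.

\begin{corollary}\label{fixed}
Fix a delay distribution with finite variance. Assume that $b\ne1$ and
that $D_0$ has no zero on the unit circle. As $N\to\infty$, the
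probability that the array is stable tends to $1$ if $b<1$ and $D_0$
has no zero in the unit disc. It tends to $0$ otherwise.
\end{corollary}

For $b<1$ the single map obeys the same criterion, so the two stability
regions agree. For $b>1$ they need not. With $a=4$, $\epsilon=0.4$ and
all delays equal to $1$, the multipliers of the single map solve
$\lambda^2+1.2\lambda+0.8=0$ and have modulus $\sqrt{0.8}$. No choice
of delays stabilizes a large array at these parameters.

Now let the delays grow with the system.

\begin{corollary}\label{three}
Let $b<1$, let Eq.~(\ref{H}) hold with fixed $A$, and let
$|D_0|\ge\delta$ on the closed unit disc. The fixed point passes from
stable to unstable, in the sense of Theorem~\ref{main}, at
\begin{align}
\ln L&=N^2\Psi(r)-\tfrac12N\ln N+O(N)
&&\text{for the array of $N$ maps},\label{thA}\\
\ln L&=n\Psi(r)+O(\sqrt n)
&&\text{for one map with $n$ loops},\label{thS}\\
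\ln L&=[1+o(1)]\,K\Psi(r)
&&\text{for networks with $d\to\infty$, $\sigma\to0$}.\label{thN}
\end{align}
The error terms depend on the confidence level $\gamma$.
\end{corollary}

Equation~(\ref{thN}) applies, for example, to nonbipartite Ramanujan
graphs, for which $\sigma\le2/\sqrt d$. Each edge counts as two links
with independent delays. No relation between $d$ and $N$ is required.

Fix a small $\rho>0$. When $\ln L\le(1-\rho)N\Psi(r)$, the array and
the map with $N$ loops are both stable with probability tending to one.
Throughout the much longer range
\[
(1+\rho)N\Psi(r)\le\ln L\le(1-\rho)N^2\Psi(r)
\]
they behave oppositely. The array is stable with probability tending to
one. Yet all but a vanishing fraction of the $N$ single maps with
$\tau_j=\tau_{ij}$, the maps used for comparison in Ref.~\cite{mpm},
are unstable. Agreement is restored to leading order if the single map
receives all $N^2$ delays. Even then the array loses stability first,
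at a value of $L$ smaller by the factor $N^{N/2}e^{O(N)}$.

It remains to check the condition on $D_0$ for long delays. Let
$\tau=\lfloor LX\rfloor$, where $X\ge0$ has finite variance and a
density of bounded variation. Then $\sum_n|p(n+1)-p(n)|=O(1/L)$, and
Eq.~(\ref{H}) holds. This form includes the exponential delays of
Ref.~\cite{mpm}, and also its Gaussian delays when these are
conditioned to be nonnegative.

\begin{proposition}\label{shape}
Let $b<1$, and suppose that
\[
D_\infty(s)=1+b+g\,\E e^{-sX}
\]
has no zero on the imaginary axis. There is $\delta>0$ such that, for
all large $L$, $|D_0|\ge\delta$ on the unit circle. For large $L$,
$D_0$ has no zero in the unit disc if and only if $D_\infty$ has none
in $\re s>0$.
\end{proposition}

\emph{Proof.} Suppose $|z_L|\le1$ and $D_0(z_L)\to0$ along a sequence
$L\to\infty$. Then $|P(z_L)|$ stays away from zero, because
$|1+bz_L|\ge1-b$. Summation by parts gives $|(1-z)P(z)|=O(1/L)$ on the
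closed disc. Hence $z_L=e^{-s_L/L}$ with $s_L$ bounded and
$\re s_L\ge0$. Now $D_0(e^{-s/L})\to D_\infty(s)$ uniformly on bounded
subsets of $\re s\ge0$. Any limit point of $s_L$ is thus a zero of
$D_\infty$, and it is imaginary if $|z_L|=1$. This gives the bound on
the circle and one implication. Hurwitz's theorem gives the other.
$\square$

Below the threshold, therefore, only the shape of the distribution
matters. For Gaussian delays the shape is fixed by the ratio of width
to mean, which explains the scaling found in Refs.~\cite{prl,mpm}.

The function $D_\infty$ has no zero in $\re s\ge0$ for any shape if
$g<1+b$. The same holds for every $g$ if $X$ is exponential, since then
$\re\E e^{-sX}>0$. Solving $\Psi(r)=h$ for $\epsilon$ gives an explicit
phase boundary.

\begin{corollary}\label{diagram}
Take logistic maps with $3<a\le4$ and $b<1$, and delays
$\lfloor LX\rfloor$ with $X$ exponential. Let $L\to\infty$, $\eta\to0$
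and $(\ln L)/K\to h\in[0,\infty)$. The probability of stability tends
to $1$ for $\epsilon>\epsilon_c$ and to $0$ for $\epsilon<\epsilon_c$,
where
\begin{equation}
\epsilon_c=\frac{a-3}{(a-2)\,[1-\Psi^{-1}(h)]} .
\end{equation}
\end{corollary}

At $a=4$ and $h=0$ this gives $\epsilon_c=1/2$, the value near which
the array was seen to synchronize in Ref.~\cite{mpm}. At $a=4$ and
$h>\Psi(1/2)\approx0.27$, no coupling in $(1/2,1]$ stabilizes the fixed
point.

\section{Discussion}

The proof has a simple interpretation. At most frequencies the links
carry nearly uniform phases, and their contributions cancel. An
oscillation of period close to two can grow if the phases align to a
degree $r$. Aligning $K$ phases to this degree has probability about
$e^{-K\Psi(r)}$. Delays of scale $L$ offer about $L$ nearly independent
frequencies at which this may happen. A network can also align around
any pattern of node phases $\phi$, and about $d^{N/2}$ patterns are
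distinguishable. The threshold (\ref{Lc}) is the point where the
product of these three numbers is one.

This shows why the analogy with $N$ loops eventually fails. A single
map is destabilized by a coincidence among its own $N$ delays. In the
array, such a coincidence at one map is diluted by the signals from the
others. The cheapest way to destabilize the array is to align all
$N^2$ links equally.

Some mixing assumption is necessary. A disjoint union of $N/d$ arrays
of $d$ maps has $K=Nd$ links, but it is unstable as soon as one
component is. This happens no later than $\ln L\simeq d^2\Psi(r)$.

Our statements concern local stability. They do not describe basins of
attraction, or the state reached after the instability. The growth rate
exhibited in the proof is small, of order $\eta/L$ per iteration.
Bounded degrees, the line $b=1$ and the interior of the window of width
$O(K\eta)$ are not covered.

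\section{Summary and Conclusions}

We proved that a large well-mixing network of maps with random delays
has the linear stability of its mean-field map, provided
$(1-\epsilon)|f'(x_0)|<1$ and $\ln L$ lies below $K\Psi(r)$. Above that
value it is unstable. For the globally coupled array we also found the
next term of the threshold. The numerical correspondence between the
array and a map with $N$ self-feedback loops is thereby established for
the stability of the fixed point, together with its exact range of
validity. To leading order, the longest delays that such a network
tolerates are set by its total number of links.

\section{Appendix}

Here we prove Lemmas \ref{phase}--\ref{tail}. We use Hoeffding's
inequality, and the fact that the unit sphere of $\mathbb C^N$ has a
$t$-net with at most $(1+2/t)^{2N}$ points \cite{vershynin}. The
separate treatment of large coordinates goes back to Kahn and
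Szemer\'edi \cite{fks}. The convexity argument is of the kind used for
large deviations of dense graphs \cite{cv,lz}. The average over the
sphere follows Guionnet and Husson \cite{gh}.

\medskip
\noindent\textbf{Proof of Lemma \ref{phase}.}
Let $p_s(n)=p(n)e^{-sn/L}$. By Eq.~(\ref{H}),
$\sum_n|p_s(n+2)-p_s(n)|\le(A+2)/L\le3A/L$. Multiplying
$\sum_np_s(n)e^{\ii yn}$ by $1-e^{2\ii y}$ gives
\[
|\E e^{\ii yT-sT/L}|\le\frac{3A}{2L|\sin y|}.
\]
Expand $F$ in its Fourier series. For $1\le|q|\le Q$, the expectation
at $y=q\omega$ has modulus at most $2A/Q$. For $|q|>Q$ its modulus is
at most $1\le q^2/Q^2$. Summing gives the first bound. The second
follows in the same way, with $y=q\omega+q'\omega'$ and $s=0$.
$\square$

\medskip
\noindent\textbf{Truncation.}
For a unit vector $u$, let $u'=u$ if $\sigma=0$. If $\sigma>0$, obtain
$u'$ by setting to zero the coordinates of modulus greater than
$\sigma^{-1/3}/\sqrt N$. For unit vectors $u,v$ put
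$w_\ell=N|u'_{i(\ell)}||v'_{j(\ell)}|\le N$. If $|B_{ij}|\le W_{ij}$
for all $i,j$, then $\|B\|\le1$ and
\begin{equation}\label{trunc}
|u^*Bv-u'^*Bv'|\le4\sigma^{1/3},\qquad
\sum_\ell w_\ell^2\le K(1+\sigma^{1/3}).
\end{equation}
For $\sigma=0$ both inequalities are immediate.

For $\sigma>0$, the vector $u-u'$ has at most $N\sigma^{2/3}$ nonzero
coordinates, so $\|u-u'\|_1\le\sigma^{1/3}\sqrt N$. Writing
$W=\Pi+(W-\Pi)$, we get
\[
|(u-u')^*Bv|\le\|u-u'\|_1\|v\|_1/N+\sigma\le2\sigma^{1/3}.
\]
The same bound holds for $|u'^*B(v-v')|$.

Next, the vectors $\alpha_i=N|u'_i|^2$ and $\tilde\alpha_j=N|v'_j|^2$
have sums at most $N$ and squared norms at most $\sigma^{-2/3}N$. Thus
$\sum_\ell w_\ell^2=d\,\alpha^{\mathsf T}W\tilde\alpha\le
d(N+\sigma^{1/3}N)$, which proves Eq.~(\ref{trunc}).

\medskip
\noindent\textbf{Proof of Lemma \ref{conc}.}
Take $u,v$ in a $1/4$-net. Applying Eq.~(\ref{trunc}) to $B$ and to
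$\E B$,
\[
\|\Delta\|\le2\max_{u,v}\re u^*\Delta v
\le16\sigma^{1/3}+2\max_{u,v}\re u'^*\Delta v' .
\]
The variable $K\re u'^*\Delta v'$ is a sum of independent centered
terms with ranges of length at most $2w_\ell$, and
$\sum_\ell w_\ell^2\le2K$. By Hoeffding's inequality it exceeds $Kt/2$
with probability at most $e^{-Kt^2/16}$. There are at most $9^{4N}$
pairs, which gives the tail bound. Integrating it and using $N/K=1/d$
bounds $\E\|\Delta\|^2$. The last claim holds because
$v_0^*\Delta v_0=K^{-1}\sum_\ell(\zeta_\ell-\E\zeta_\ell)$. $\square$

\medskip
\noindent\textbf{Proof of Lemma \ref{tail}.}
Write $V=V(e^{\ii\omega})$, and choose $\theta$ with
$\Lambda'(\theta)=r$. Let $j_n$ be the positive zeros of the Bessel
function $J_0$. The product formula for $I_0$ shows that
\[
G(y)=\Lambda(\theta\sqrt y)=\sum_n\ln(1+\theta^2y/j_n^2)
\]
is increasing, with $G''<0$.

For $x\ge0$, the function $F(y)=e^{x\cos(y+\beta)}$ has $F_0=I_0(x)$
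and $\|F\|_*=(1+x)e^x\le C(1+x)^2I_0(x)$. Now
$K\re u'^*Vv'=\sum_\ell w_\ell\cos(\omega T_\ell+\beta_\ell)$ for
certain fixed angles $\beta_\ell$. Since $w_\ell\le K$ and $Q=K^3$,
Lemma~\ref{phase} gives
\begin{equation}\label{mgf}
\E e^{\theta K\re u'^*Vv'}\le\prod_\ell I_0(\theta w_\ell)(1+C/K)
\le C\exp\sum_\ell G(w_\ell^2).
\end{equation}

\emph{Case $\sigma>0$.} By Jensen's inequality and Eq.~(\ref{trunc}),
$\sum_\ell G(w_\ell^2)\le K\Lambda(\theta)+CK\sigma^{1/3}$. If
$\nu(V)\ge r-2/K$, then some pair $u,v$ in a $1/d$-net satisfies
\[
\re u'^*Vv'\ge r-2/K-2/d-4\sigma^{1/3}.
\]
By Markov's inequality and a union bound, this has probability at most
$(3d)^{4N}e^{-K\Psi(r)+CK\eta}$. The lemma follows, because
$N\ln(3d)\le CK\eta$.

\emph{Case $\sigma=0$.} We now have to keep the term in $N\ln d$. Let
$H_\beta=(e^{\ii\beta}V+e^{-\ii\beta}V^*)/2$, so that
$\nu(V)=\max_\beta\lambda_{\max}(H_\beta)$. If $\nu(V)\ge r-2/K$, then
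$\lambda_{\max}(H_\beta)\ge r-6/K$ for one of $K$ equally spaced angles
$\beta$. Fix such an angle, and let $\langle\cdot\rangle$ denote the
average over a uniformly distributed unit vector $v\in\mathbb C^N$.

The squared overlap of $v$ with a given unit vector is at least $1-1/d$
with probability $d^{-(N-1)}$. Apply this to the top eigenvector of
$H_\beta$. As $\|H_\beta\|\le1$, the event
$\lambda_{\max}(H_\beta)\ge r-6/K$ implies
\begin{equation}\label{lower}
\langle e^{\theta Kv^*H_\beta v}\rangle
\ge d^{-(N-1)}e^{\theta Kr-6\theta-2\theta N}.
\end{equation}

To bound the expectation of the left side we use
\begin{equation}\label{strict}
G(y)\le G(1)+G'(1)(y-1)-c_0(\sqrt y-1)^2,\qquad y\ge0 .
\end{equation}
Indeed, the ratio of $G(1)+G'(1)(y-1)-G(y)$ to $(\sqrt y-1)^2$ is
continuous and positive. It has the positive limits $-2G''(1)$ at $y=1$
and $G'(1)$ at infinity.

Take $u=e^{-\ii\beta}v$ in Eq.~(\ref{mgf}). Put $\alpha_i=N|v_i|^2$ and
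$\mu=N^{-1}\sum_i\sqrt{\alpha_i}\le1$. Every ordered pair of nodes
carries $d/N$ links, so $\sum_\ell(w_\ell^2-1)=0$ and
\[
\sum_\ell(w_\ell-1)^2=2K(1-\mu^2)\ge2K(1-\mu)
=d\sum_i(\sqrt{\alpha_i}-1)^2 .
\]
The variables $\alpha_1,\dots,\alpha_{N-1}$ are uniform on a simplex,
with density $(N-1)!/N^{N-1}\le1$. Equations (\ref{mgf}) and
(\ref{strict}) therefore give
\begin{equation}\label{upper}
\E\langle e^{\theta Kv^*H_\beta v}\rangle
\le Ce^{K\Lambda(\theta)}
\Big(\int_0^\infty e^{-c_0d(\sqrt\alpha-1)^2}\,\mathrm d\alpha\Big)^{N-1}
\le C^Nd^{-(N-1)/2}e^{K\Lambda(\theta)}.
\end{equation}
Combine Eqs.~(\ref{lower}) and (\ref{upper}) by Markov's inequality,
and sum over the $K$ angles:
\[
\Prob(\nu(V)\ge r-2/K)\le KC^Nd^{(N-1)/2}e^{-K\Psi(r)}
\le L_c^{-1}e^{CK\eta}.\qquad\square
\]

\begin{thebibliography}{99}
\bibitem{atay} F. M. Atay, Phys. Rev. Lett. {\bf 91}, 094101 (2003).
\bibitem{ahlborn} A. Ahlborn and U. Parlitz, Phys. Rev. Lett. {\bf 93},
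264101 (2004).
\bibitem{prl} C. Masoller and A. C. Mart\'{\i}, Phys. Rev. Lett.
{\bf 94}, 134102 (2005).
\bibitem{mpm} A. C. Mart\'{\i}, M. Ponce, and C. Masoller, Phys. Rev. E
{\bf 72}, 066217 (2005); arXiv:nlin/0505046.
\bibitem{karabacak} F. M. Atay and \"O. Karabacak, SIAM J. Appl. Dyn.
Syst. {\bf 5}, 508 (2006).
\bibitem{gong} X. Gong, S. Guan, X. Wang, and C.-H. Lai, Phys. Rev. E
{\bf 77}, 056212 (2008).
\bibitem{ponce} M. Ponce, C. Masoller, and A. C. Mart\'{\i},
arXiv:0805.2420.
\bibitem{omi} T. Omi and S. Shinomoto, arXiv:0710.3475.
\bibitem{lee} W. S. Lee, E. Ott, and T. M. Antonsen, Phys. Rev. Lett.
{\bf 103}, 044101 (2009).
\bibitem{hale} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to
Functional Differential Equations} (Springer, New York, 1993), Chap.~9.
\bibitem{agarwal} N. Agarwal, K. Chandrasekaran, A. Kolla, and V. Madan,
arXiv:1311.3268.
\bibitem{perry} A. Perry, A. S. Wein, A. S. Bandeira, and A. Moitra,
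Ann. Statist. {\bf 46}, 2416 (2018).
\bibitem{vershynin} R. Vershynin, \emph{High-Dimensional Probability}
(Cambridge University Press, Cambridge, 2018).
\bibitem{fks} J. Friedman, J. Kahn, and E. Szemer\'edi, in
\emph{Proceedings of the 21st ACM Symposium on Theory of Computing}
(1989), p.~587.
\bibitem{cv} S. Chatterjee and S. R. S. Varadhan, Eur. J. Combin.
{\bf 32}, 1000 (2011).
\bibitem{lz} E. Lubetzky and Y. Zhao, Random Struct. Algorithms
{\bf 47}, 109 (2015).
\bibitem{gh} A. Guionnet and J. Husson, Ann. Probab. {\bf 48}, 1436
(2020).
\end{thebibliography}

\end{document}
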